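\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The toric de Rham theorem by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{\textsc{Theorem}}[section]
\newtheorem{Proposition}[Theorem]{\textsc{Proposition}}
\newtheorem{Lemma}[Theorem]{\textsc{Lemma}}
\newcommand{\Proof}{\textsc{Proof.}\quad}
\newcommand{\Remark}{\textsc{Remark.}\quad}
\newcommand{\qed}{\hspace*{\fill}q.e.d.}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tcdot}{{\textstyle\cdot}}
\newcommand{\dI}{d_{\mathrm{I}}}
\newcommand{\dII}{d_{\mathrm{II}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{^{\mathrm{an}}}
\DeclareMathOperator{\Spec}{Spec}
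\DeclareMathOperator{\orb}{orb}
\begin{document}
\maketitle

\begin{abstract}
Oda's algebraic de Rham theorem identifies four groups attached to a finite
simplicial fan, complete or not: the complex cohomology of its toric variety,
the analytic and the algebraic hypercohomology of the logarithmic complex,
and the cohomology of Ishida's complexes.

We give a short proof of all the identifications. Averaging over the compact
torus retracts regular and holomorphic sections of the logarithmic complex
alike onto Ishida's complexes, so the last three groups agree for every finite
fan. The comparison with the first group then needs the Poincar\'e lemma only
on an algebraic torus.
\end{abstract}

\section*{Introduction}

Throughout, $N$ is a lattice of rank $r$, $\Delta$ is a finite fan for $N$, and
$X$ is its complex toric variety, with underlying analytic space $\cX$. Oda
assembled the logarithmic forms on the orbit closures of $X$ into a complex
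$\cL_X^{\tcdot}$ and proved the following counterpart \cite[Thm.~3.3]{oda} of
Grothendieck's theorem \cite{grothendieck}. If $\Delta$ is simplicial, complete
or not, then there are canonical isomorphisms
\[
H^l(\cX,\C)\cong\bH^l(\cX,(\cL_X^{\tcdot})\an)\cong\bH^l(X,\cL_X^{\tcdot})
\cong\bigoplus_{p+q=l}H^q(\Delta,\Lambda^p)_{\C}
\]
for all $l$, the summands on the right being Ishida's combinatorial cohomology
groups. The purpose of this note is to give a simpler proof.

Section~1 recalls the definition of $\cL_X^{\tcdot}$ and checks that Cartan's
homotopy formula still holds when residues are added to the exterior derivative.

In Section~2 we view Ishida's complexes as the global sections of a subcomplex of
$\cL_X^{\tcdot}$ with flabby terms, and compute their cohomology for one
simplicial cone.

Section~3 contains the proof. Integrating Cartan's formula along circles gives
one homotopy which applies to both regular and holomorphic sections. This yields
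the second and third isomorphisms together, for any finite fan. Since the
analytic hypercohomology is then already known, the first isomorphism follows by
comparing an affine toric variety with its closed orbit, which is a manifold.

In \cite{oda} the logic runs the other way. The first isomorphism comes from
Danilov's Poincar\'e lemma for Zariski differential forms on the singular space
$\cX$ \cite{danilov}, combined with a resolution of the sheaves of such forms
\cite[Thm.~3.6]{odabook}. The third comes from a \v{C}ech triple complex and the
Demazure--Danilov description of the cohomology of equivariant line bundles. The
second is deduced from the other two on affine pieces. We neither use nor reprove
these three auxiliary theorems, and we never study the stalks of
$(\cL_X^{\tcdot})\an$ at singular points. We do keep from \cite{oda} the reduction
to affine pieces, their contraction onto the closed orbit (cf.\
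\cite[Lemma~12.3]{danilov}), and the statement of Proposition~\ref{prop_cone}.
All three are proved below.

Other routes to the isomorphism between the two outer groups are known. Totaro
\cite{totaro} showed by a weight argument that the orbit spectral sequence for
rational Borel--Moore homology degenerates. One combines this with the
description of its first differential by Fischli and Jordan (see
\cite[\S 5]{bfmh}) and with Poincar\'e duality. Weber \cite{weber} and, over $\Z$
in the smooth case, Franz \cite{franz} pass through equivariant cohomology and a
Koszul complex. These arguments do not treat the two hypercohomology groups. Ours
needs no weights, duality or equivariant cohomology. For later work on Ishida's
complexes of sheaves, see \cite{ishida_ic} and \cite{kv}.

The devices we use are classical; our contribution is to apply them to
$\cL_X^{\tcdot}$ in the order just described. Averaging forms over a compact group
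goes back to \'E.~Cartan (see \cite{ce}, and \cite{cg} for a use with logarithmic
forms on manifolds). On regular sections it amounts to the decomposition by
characters employed by Danilov and Oda. Related computations for logarithmic de
Rham complexes without residue terms are in \cite{kn} and \cite[Chap.~V]{ogus}.
Flabbiness of constant sheaves on orbit closures is exploited, for example, in
\cite{dfm}.

Besides the correspondence between cones and orbits \cite[Chap.~1]{odabook} and
formal properties of cohomology (acyclic resolutions, Mayer--Vietoris sequences,
homotopy invariance), we quote only two textbook facts.
\begin{itemize}
\item[(A)] A coherent sheaf on an affine variety, or a coherent analytic sheaf on
a closed analytic subspace of $\C^s$, has no cohomology in positive degrees
(Serre \cite{serre}; H.~Cartan's Theorem~B \cite{gr}).
\item[(B)] On a complex manifold, the holomorphic de Rham complex is a resolution
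of the constant sheaf $\C$.
\end{itemize}

\section{Logarithmic forms and interior products}

We follow the notation of \cite{oda}. Let $M$ be the lattice dual to $N$ and
$T_N:=N\otimes_{\Z}\C^*$. Write $t^m$ for the character of $T_N$ given by
$m\in M$, and $\gamma_n$ for the one-parameter subgroup given by $n\in N$. For
$\sigma\in\Delta$ put $N_\sigma:=N\cap\R\sigma$. The corresponding orbit is the
torus $\orb(\sigma)=\Spec\C[M\cap\sigma^\perp]$, and $V(\sigma)$ is its closure in
$X$. The set of $q$-dimensional cones is $\Delta(q)$. The faces of a cone
$\varphi$ form a fan $\Gamma_\varphi$, whose toric variety is
$U_\varphi:=\Spec\C[M\cap\varphi^\vee]$. A subscript $\C$ means extension of
scalars.

Each $n\in N$ determines two operators. One is the interior product $\iota_n$ on
$\bigwedge^{\tcdot}M$, which preserves every
$\bigwedge^{\tcdot}(M\cap\sigma^\perp)$. The other is the derivation
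\[
(\delta_nf)(x):=\frac{d}{dz}\Big|_{z=0}f(\gamma_n(e^z)x)
\]
of regular or holomorphic functions on open subsets of $V(\sigma)$. It is additive
in $n$ and vanishes for $n\in N_\sigma$.

The \emph{logarithmic double complex} has the terms
\[
\cL_X^{p,q}:=\bigoplus_{\sigma\in\Delta(q)}\cO_{V(\sigma)}\otimes_{\Z}
\bigwedge\nolimits^{p-q}(M\cap\sigma^\perp),
\]
where negative exterior powers are zero and $m$ stands for the form $dt^m/t^m$.
Its first differential is the exterior derivative, given on the $\sigma$-summand by
\[
\dI(f\otimes\omega):=\sum_j\delta_{n_j}f\otimes m_j\wedge\omega .
\]
Here $\{m_j\}$ is a basis of $M\cap\sigma^\perp$, and the $n_j\in N$ represent the
dual basis of $N/N_\sigma$. Its second differential is the residue
\[
\dII(f\otimes\omega):=\sum_\tau f|_{V(\tau)}\otimes\iota_{n(\sigma,\tau)}\omega .
\]
Here $\tau$ runs over the cones of $\Delta$ having $\sigma$ as a facet, and
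$n(\sigma,\tau)\in N_\tau$ represents the generator of $N_\tau/N_\sigma\cong\Z$
lying in the image of $\tau$. The \emph{logarithmic complex} $\cL_X^{\tcdot}$ is the
total complex, with differential $d:=\dI+\dII$ (see \cite[\S 1]{oda} and
\cite{ishida}). The same formulas with holomorphic coefficients define
$(\cL_X^{\tcdot})\an$. The terms of these complexes are coherent sheaves, and $d$
is $\C$-linear.

On both complexes we let $\iota_n$ and $\delta_n$ act summand by summand, through
$f\otimes\omega\mapsto f\otimes\iota_n\omega$ and
$f\otimes\omega\mapsto\delta_nf\otimes\omega$. Their degrees are $-1$ and $0$.

\begin{Lemma}\label{lem_cartan}
For every $n\in N$ we have $d\iota_n+\iota_nd=\delta_n$ on $\cL_X^{\tcdot}$ and on
$(\cL_X^{\tcdot})\an$.
\end{Lemma}

\Proof
Interior products anticommute, so $\dII\iota_n+\iota_n\dII=0$. The identity
$m_j\wedge\iota_n\omega+\iota_n(m_j\wedge\omega)=\langle m_j,n\rangle\omega$ shows
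that $\dI\iota_n+\iota_n\dI=\sum_j\langle m_j,n\rangle\delta_{n_j}$ on the
$\sigma$-summand. This equals $\delta_n$, because
$\sum_j\langle m_j,n\rangle n_j\equiv n$ modulo $N_\sigma$.
\qed

\section{Constant coefficients and Ishida's complexes}

Replace each $\cO_{V(\sigma)}$ in $\cL_X^{\tcdot}$ by its subsheaf $\C_{V(\sigma)}$
of constants in the Zariski topology. The result is a subcomplex
$\cC_X^{\tcdot}\subset\cL_X^{\tcdot}$ on which $\dI=0$. We denote its complex of
global sections by $C^{\tcdot}(\Delta)$. The part of bidegree $(p,q)$ is
\[
C^q(\Delta,\Lambda^p)_{\C}:=\bigoplus_{\sigma\in\Delta(q)}
\bigwedge\nolimits^{p-q}(M\cap\sigma^\perp)_{\C}.
\]
For fixed $p$, these spaces with the coboundary $\dII$ are by definition
\emph{Ishida's $p$-th complex} over $\C$, whose cohomology is
$H^q(\Delta,\Lambda^p)_{\C}$.

As $V(\sigma)$ is irreducible, its nonempty Zariski open subsets are connected.
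Hence $\C_{V(\sigma)}$ is flabby, and so are the terms of $\cC_X^{\tcdot}$.
Therefore
\begin{equation}\label{eq_flabby}
\bH^l(X,\cC_X^{\tcdot})=H^l(C^{\tcdot}(\Delta))
=\bigoplus_{p+q=l}H^q(\Delta,\Lambda^p)_{\C}.
\end{equation}

Simpliciality enters only through the next statement, which is
\cite[Prop.~2.1]{oda} over $\C$. Its proof is a standard Koszul computation;
compare the description of the complex for smooth fans in \cite{franz}.

\begin{Proposition}\label{prop_cone}
Let $\varphi$ be a simplicial cone, and give
$\bigwedge^{\tcdot}(M\cap\varphi^\perp)_{\C}$ the zero differential. Its inclusion
into the summand for the cone $\{0\}$ is a quasi-isomorphism
\[
\bigwedge\nolimits^{\tcdot}(M\cap\varphi^\perp)_{\C}\longrightarrow
C^{\tcdot}(\Gamma_\varphi).
\]
\end{Proposition}

\Proof
Let $v_1,\dots,v_k\in N$ be linearly independent generators of $\varphi$. Extend
them to a basis of $N_{\C}$, and let $e_1,\dots,e_r$ be the dual basis. The faces
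of $\varphi$ are the cones $\sigma_I$ generated by $\{v_i\mid i\in I\}$ for
$I\subset\{1,\dots,k\}$, and $(M\cap\sigma_I^\perp)_{\C}$ has the basis
$\{e_j\mid j\notin I\}$.

Let $\mu_I$ be the index of $\sum_{i\in I}\Z v_i$ in $N_{\sigma_I}$. For $i\le k$
not in $I$, the class of $v_i$ generates a subgroup of index
$\mu_{I\cup\{i\}}/\mu_I$ in $N_{\sigma_{I\cup\{i\}}}/N_{\sigma_I}$. Thus
\[
v_i\equiv\frac{\mu_{I\cup\{i\}}}{\mu_I}\,n(\sigma_I,\sigma_{I\cup\{i\}})
\pmod{N_{\sigma_I}}.
\]
Writing $x_I\omega$ for the element $\omega/\mu_I$ of the $\sigma_I$-summand, we get
\[
d(x_I\omega)=\sum_{i\le k,\ i\notin I}x_{I\cup\{i\}}\,\iota_{v_i}\omega .
\]
Read $x_I$ as a product $\prod_{i\in I}x_i$ of symbols of degree two. Then this
formula says that
\[
C^{\tcdot}(\Gamma_\varphi)=B_1\otimes\cdots\otimes B_k\otimes
\bigwedge\nolimits^{\tcdot}(M\cap\varphi^\perp)_{\C},
\]
where $B_i$ is the complex with basis $1,e_i,x_i$ in degrees $0,1,2$ and with
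$d1=0$, $de_i=x_i$. Each inclusion $\C\cdot1\subset B_i$ is a quasi-isomorphism, so
the K\"unneth formula finishes the proof.
\qed

\section{The algebraic de Rham theorem}

The inclusion $\cC_X^{\tcdot}\subset\cL_X^{\tcdot}$, the passage from regular to
holomorphic sections along the continuous map $\cX\to X$, and the inclusion
$\C_{\cX}\subset\cO_{\cX}=(\cL_X^0)\an$ induce canonical maps
\[
\bH^l(X,\cC_X^{\tcdot})\xrightarrow{\ \alpha\ }\bH^l(X,\cL_X^{\tcdot})
\xrightarrow{\ \beta\ }\bH^l(\cX,(\cL_X^{\tcdot})\an)
\xleftarrow{\ \varepsilon\ }H^l(\cX,\C).
\]
By (\ref{eq_flabby}), our task is to show that they are isomorphisms, by which we
always mean bijective for all $l$.

\begin{Lemma}\label{lem_affine}
If one of the maps $\alpha$, $\beta$, $\varepsilon$ is an isomorphism for all the
fans $\Gamma_\varphi$ with $\varphi\in\Delta$, then it is an isomorphism for $\Delta$.
\end{Lemma}

\Proof
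A subfan $\Delta'\subset\Delta$ defines an open subset $X'\subset X$, which meets
$V(\sigma)$ exactly when $\sigma\in\Delta'$. So our complexes for $X$ restrict to
those for $X'$. We use induction on the number of cones. Let $\varphi\in\Delta$ be
maximal; we may assume $\Delta\ne\Gamma_\varphi$. The subfans $\Gamma_\varphi$ and
$\Delta\setminus\{\varphi\}$ define an open cover of $X$, with intersection defined
by $\Gamma_\varphi\setminus\{\varphi\}$. All three have fewer cones than $\Delta$.
Our maps come from morphisms of complexes of sheaves, so they are compatible with
the Mayer--Vietoris sequences of this cover. The five lemma concludes the
induction.
\qed

\begin{Proposition}\label{prop_comparison}
The maps $\alpha$ and $\beta$ are isomorphisms for every finite fan.
\end{Proposition}

\Proof
By Lemma~\ref{lem_affine} we may take $X$ affine. By (\ref{eq_flabby}) and (A),
the three hypercohomology groups are then computed by global sections, and
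$\alpha$ and $\beta$ are induced by the inclusions
\[
C^{\tcdot}(\Delta)\subset\Gamma(X,\cL_X^{\tcdot})\subset
\Gamma(\cX,(\cL_X^{\tcdot})\an).
\]
Lemma~\ref{lem_average} below shows that $\alpha$ and $\beta\alpha$ are
isomorphisms. Hence so is $\beta$.
\qed

\begin{Lemma}\label{lem_average}
Let $X$ be affine, and let $A^{\tcdot}$ be either $\Gamma(X,\cL_X^{\tcdot})$ or
$\Gamma(\cX,(\cL_X^{\tcdot})\an)$. Then the inclusion
$C^{\tcdot}(\Delta)\subset A^{\tcdot}$ is a homotopy equivalence.
\end{Lemma}

\Proof
Fix $n\in N$. For $\theta\in\R$, let $R_\theta$ act on the coefficients of
elements of $A^{\tcdot}$ by $(R_\theta f)(x):=f(\gamma_n(e^{\sqrt{-1}\,\theta})x)$.
It commutes with $d$, and $\partial R_\theta/\partial\theta=\sqrt{-1}\,\delta_nR_\theta$.
Put
\[
P_n:=\frac1{2\pi}\int_0^{2\pi}R_\theta\,d\theta,\qquad
Q_n:=\frac{\sqrt{-1}}{2\pi}\int_0^{2\pi}\theta R_\theta\,d\theta .
\]
These operators preserve regular functions, since they multiply each $t^m$ by a
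scalar. They preserve holomorphic functions, since the integrands are then
holomorphic in $(\theta,x)\in\C\times V(\sigma)\an$. (Near a singular point $x$,
cut $[0,2\pi]$ into short intervals, over each of which the integrand extends
holomorphically to a neighborhood of $x$ in an ambient $\C^s$.) Differentiating
under the integral sign, we see that $P_n$ and $Q_n$ commute with $d$.
Lemma~\ref{lem_cartan} and integration by parts now give
\[
d(\iota_nQ_n)+(\iota_nQ_n)d=\delta_nQ_n
=\frac1{2\pi}\int_0^{2\pi}\theta\,\frac{\partial R_\theta}{\partial\theta}\,d\theta
=\id-P_n .
\]
Thus each $P_n$ is homotopic to the identity, and so is
$P:=P_{n_1}\cdots P_{n_r}$ for a basis $n_1,\dots,n_r$ of $N$.

The operator $P$ averages the coefficients over the compact torus in $T_N$. A
coefficient of an element of $P(A^{\tcdot})$ is therefore annihilated by all the
$\delta_{n_j}$. So it is constant on the connected manifold $\orb(\sigma)\an$, and
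by continuity on its closure $V(\sigma)\an$. Hence $P$ maps $A^{\tcdot}$ into
$C^{\tcdot}(\Delta)$. Being the identity on $C^{\tcdot}(\Delta)$, it is a homotopy
inverse of the inclusion.
\qed

\begin{Theorem}\label{thm_main}
\textup{(Oda's algebraic de Rham theorem)}
Let $\Delta$ be a finite simplicial fan, complete or not. Then $\alpha$, $\beta$
and $\varepsilon$ are isomorphisms. Thus for every $l$ we have canonically
\[
H^l(\cX,\C)\cong\bH^l(\cX,(\cL_X^{\tcdot})\an)\cong\bH^l(X,\cL_X^{\tcdot})
\cong\bigoplus_{p+q=l}H^q(\Delta,\Lambda^p)_{\C}.
\]
\end{Theorem}

\Proof
By (\ref{eq_flabby}), Proposition~\ref{prop_comparison} and
Lemma~\ref{lem_affine}, it remains to treat $\varepsilon$ for $X=U_\varphi$ with
$\varphi$ simplicial. Let $Y:=\orb(\varphi)$ and $\cY:=Y\an$, and let $g:X\to Y$ be
the retraction defined by
$\C[M\cap\varphi^\perp]\subset\C[M\cap\varphi^\vee]$.

The map $g:\cX\to\cY$ is a homotopy equivalence. Indeed, choose $n\in N$ in the
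relative interior of $\varphi$. For $m\in M\cap\varphi^\vee$ we have
$\langle m,n\rangle\ge0$, with equality exactly when $m\in\varphi^\perp$. Regard a
point of $\cX$ as a monoid homomorphism $x:M\cap\varphi^\vee\to(\C,\times)$ and set
$x_s(m):=s^{\langle m,n\rangle}x(m)$ for $0\le s\le1$, with $0^0:=1$. This is a
homotopy from $x_0=g(x)$ to $x_1=x$ which fixes $\cY$.

The torus $Y$ is the toric variety of the fan for $N/N_\varphi$ consisting of the
zero cone alone. Its logarithmic complex
$\cL_Y^{\tcdot}=\cO_Y\otimes_{\Z}\bigwedge^{\tcdot}(M\cap\varphi^\perp)$ is its
ordinary de Rham complex. Define
$g^{-1}(\cL_Y^{\tcdot})\an\to(\cL_X^{\tcdot})\an$ by sending $f\otimes\omega$ to
$(f\circ g)\otimes\omega$ in the summand for the cone $\{0\}$. This map commutes
with $\dI$, as it is the pull-back of forms on the dense subset $T_N$. Its image is
annihilated by $\dII$, as $\iota_v\omega=0$ for $v\in N_\varphi$. It is thus a
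morphism of complexes, and on forms with constant coefficients it is the inclusion
of Proposition~\ref{prop_cone}. We obtain a commutative diagram
\[
\begin{array}{ccccc}
H^l(\cY,\C)&\xrightarrow{\ \varepsilon\ }&\bH^l(\cY,(\cL_Y^{\tcdot})\an)&
\xleftarrow{\ \beta\alpha\ }&\bigwedge^l(M\cap\varphi^\perp)_{\C}\\[4pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[4pt]
H^l(\cX,\C)&\xrightarrow{\ \varepsilon\ }&\bH^l(\cX,(\cL_X^{\tcdot})\an)&
\xleftarrow{\ \beta\alpha\ }&H^l(C^{\tcdot}(\Gamma_\varphi)).
\end{array}
\]
Both maps $\beta\alpha$ are bijective by Proposition~\ref{prop_comparison}, and the
right vertical arrow is bijective by Proposition~\ref{prop_cone}. Hence so is the
middle vertical arrow. The left vertical arrow is bijective because $g$ is a
homotopy equivalence, and the upper $\varepsilon$ is bijective by (B). Therefore
the lower $\varepsilon$ is bijective.
\qed
\bigskip

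\Remark
The diagram exists for any cone $\varphi$, and shows that $\varepsilon$ is an
isomorphism for $U_\varphi$ only if $\varphi$ is simplicial. Indeed, the right
vertical arrow lands in the part with $q=0$, whereas
$H^1(\Gamma_\varphi,\Lambda^1)_{\C}$, the cokernel of
$M_{\C}\to\C^{\Gamma_\varphi(1)}$, has dimension $\#\Gamma_\varphi(1)-\dim\varphi$.

For general fans, the remark following \cite[Thm.~3.3]{oda} proposes a version of
the theorem with $H^l(\cX,\C)$ replaced by the dual of $H_c^{2r-l}(\cX,\C)$. The
first isomorphism of that version is attributed there to Ishida and is not treated
here. The other two are given by (\ref{eq_flabby}) and
Proposition~\ref{prop_comparison}.

\end{document}
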